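\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\wsat}{\operatorname{wsat}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{A short proof of the classification of rational weak saturation limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The weak saturation number $\wsat(n,F)$ is the least number of edges in an $n$-vertex graph that can be completed to $K_n$ by adding edges one at a time, each creating a copy of $F$. Alon proved that $\wsat(n,F)/n$ tends to a limit $w_F$, and Ascoli and He determined which rational numbers occur as $w_F$. We give a short, self-contained proof of their theorem, including its refinement to each fixed minimum degree and the case of Tuza's conjecture that comes with it.
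\end{abstract}

\section{Introduction}

Let $F$ be a graph with at least one edge. A graph $G$ is \emph{weakly $F$-saturated} if its missing edges can be added one at a time so that each lies in a copy of $F$ at the moment it is added. The least number of edges in such a graph on $n$ vertices is the \emph{weak saturation number} $\wsat(n,F)$, introduced by Bollob\'as~\cite{Bol}. We call a weakly $F$-saturated graph \emph{minimum} if it attains this number. Isolated vertices of $F$ have no effect once $n$ is large, so we assume that there are none.

Alon~\cite{Alon} proved the existence of the \emph{weak saturation limit}
\[ w_F=\lim_{n\to\infty}\frac{\wsat(n,F)}{n}. \]
By work of Faudree, Gould and Jacobson~\cite{FGJ} and of Terekhov and Zhukovskii~\cite{TZ}, it lies between $\delta_F/2-1/(\delta_F+1)$ and $\delta_F-1$, where $\delta_F$ is the minimum degree of $F$. Terekhov and Zhukovskii asked which numbers in this range occur. Ascoli and He~\cite{AH} gave a complete answer for rational numbers, and our aim is to prove their result more simply.

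\begin{theorem}[\cite{AH}]\label{thm:main}
A rational number equals $w_F$ for some graph $F$ if and only if it belongs to
\[ \{0\}\cup\{1-1/k: k\ge3\}\cup\{1\}\cup\{3/2-1/k: k\ge4\text{ even}\}\cup\big(\Q\cap[3/2,\infty)\big). \]
\end{theorem}

Like them, we deduce this from two statements about a fixed minimum degree $\delta$, one on each side of $\delta/2$.

\begin{theorem}[Sparse Regime, \cite{AH}]\label{thm:sparse}
Let $\delta\ge2$. The real numbers below $\delta/2$ that occur as $w_F$ with $\delta_F=\delta$ are exactly the numbers $\delta/2-1/k$, where $k\ge\delta+1$ is an integer and $\delta k$ is even.
\end{theorem}

\begin{theorem}[Dense Regime, \cite{AH}]\label{thm:dense}
Let $\delta\ge2$. Every rational number in $[\delta/2,\delta-1]$ occurs as $w_F$ with $\delta_F=\delta$.
\end{theorem}

For the deduction, recall why $w_F\le\delta_F-1$. Take a clique on $|V(F)|$ vertices and join every other vertex to $\delta_F-1$ of them. Any further edge from an outside vertex $u$ to the clique completes a copy of $F$ in which $u$ has degree $\delta_F$, so the clique can absorb the outside vertices one by one. Thus $w_F=0$ when $\delta_F=1$, and $w_F\le1$ when $\delta_F=2$. By Theorem~\ref{thm:sparse}, $w_F>3/2$ when $\delta_F\ge4$. The cases $\delta=2,3$ of the two theorems now give all the remaining values below $3/2$. Since the intervals $[\delta/2,\delta-1]$ with $\delta\ge3$ cover $[3/2,\infty)$, Theorem~\ref{thm:main} follows.

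Tuza~\cite{Tuza} conjectured that $\wsat(n,F)=w_Fn+O(1)$ for every $F$. Our argument also recovers the case of this conjecture settled by Ascoli and He.

\begin{theorem}[\cite{AH}]\label{thm:tuza}
Every graph $F$ with $w_F<\delta_F/2$ satisfies $\wsat(n,F)=w_Fn+O(1)$.
\end{theorem}

We keep the overall plan of~\cite{AH} and replace its two long arguments. In the sparse regime, the task is to find a sparse piece of a minimum graph that can be cut off and copied. In~\cite{AH} this is done through rotation components, an auxiliary mixed multigraph, and an inductive inequality for such multigraphs. We get the piece from one extremal choice, a partition into the fewest sets satisfying a counting inequality. In the dense regime, \cite{AH} attaches a modified Cayley graph to a large clique, and verifies the construction by normalizing a vertex set and analyzing its strings and gaps in several cases. We use a Hamiltonian graph whose degrees are evenly distributed along the cycle. Its verification comes down to the fact that at least three edges leave every proper arc. The only result we use without proof is the existence of $w_F$.

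Section~\ref{sec:prelim} contains three lemmas on weakly saturated graphs. Theorems~\ref{thm:sparse} and~\ref{thm:tuza} are proved in Section~\ref{sec:sparse}, and Theorem~\ref{thm:dense} in Section~\ref{sec:dense}. Section~\ref{sec:conclusion} comments on what remains open.

\section{Preliminaries}\label{sec:prelim}

We write $v(H)$ and $e(H)$ for the numbers of vertices and edges of a graph $H$, and $\sqcup$ for disjoint union. An edge \emph{meets} a vertex set if it has at least one end there, and \emph{leaves} the set if it has exactly one. For $S\subseteq V(H)$, let $m_H(S)$ count the edges of $H$ that meet $S$, and let $\partial_H(S)$ count those that leave it. Then
\begin{equation}\label{eq:handshake}
2m_H(S)=\sum_{x\in S}\deg_H(x)+\partial_H(S).
\end{equation}

The first lemma repackages the activation partition and the rotations of~\cite[Section 3]{AH}. We prove it using the legal sequences of Bre\v{s}ar et al.~\cite{BGMRR}, in the way that such sequences are related to zero forcing in~\cite{BBG}.

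\begin{lemma}\label{lem:blocks}
Let $n\ge v(F)$. There are a partition of $V(K_n)$ into nonempty \emph{blocks} $V_1,\dots,V_s$ and pairwise disjoint sets $R,B_1,\dots,B_s\subseteq E(K_n)$ with the following properties.
\begin{enumerate}[(a)]
\item Each $V_i$ lies in a copy of $F$, and $B_i$ is the set of edges of that copy which meet $V_i$.
\item For every choice of edges $b_i\in B_i$, the graph on $V(K_n)$ with edge set $R\cup\bigcup_i(B_i\setminus\{b_i\})$ is a minimum weakly $F$-saturated graph.
\end{enumerate}
In particular, $\wsat(n,F)=|R|+\sum_i(|B_i|-1)$.
\end{lemma}

\begin{proof}
Call a sequence $F_1,\dots,F_t$ of copies of $F$ in $K_n$ \emph{legal} if each set $E_i=E(F_i)\setminus\bigcup_{j<i}E(F_j)$ is nonempty. Completing a weakly $F$-saturated graph with $t$ missing edges produces a legal sequence of length $t$. Conversely, given a legal sequence and any edges $e_i\in E_i$, the graph $K_n-\{e_1,\dots,e_t\}$ is weakly $F$-saturated, because $F_i$ contains $e_i$ and no $e_j$ with $j>i$. Fix a longest legal sequence. Then this graph is minimum for every choice of the $e_i$.

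The sequence covers all vertices, since otherwise we could append a copy through an uncovered vertex. Let $V_i=V(F_i)\setminus\bigcup_{j<i}V(F_j)$, and let $B_i\subseteq E_i$ consist of the edges of $F_i$ that meet $V_i$. For each $i$ with $V_i=\emptyset$, fix some $e_i\in E_i$ and discard the index $i$. Let $R$ consist of the edges of $K_n$ that are neither among these fixed edges nor in any $B_i$. Taking $e_i=b_i$ for the remaining indices gives (b).
\end{proof}

All our upper bounds come from copying part of a graph, as in~\cite{TZ,AH}.

\begin{lemma}\label{lem:copy}
If $A\sqcup A'$ is weakly $F$-saturated and $v(A),v(A')\ge1$, then $\wsat(n,F)\le\frac{e(A)}{v(A)}\,n+O(1)$.
\end{lemma}

\begin{proof}
Let $N\ge v(A')$. In $A\sqcup K_N$, the vertices of $A$ together with any $v(A')$ vertices of the clique carry a spanning copy of $A\sqcup A'$, so all missing edges among them can be added. Every missing edge lies in such a set, so $A\sqcup K_N$ is weakly $F$-saturated. By induction, so is the disjoint union of $K_N$ and any number $j$ of copies of $A$. For large $n$, write $n=N+jv(A)$ with $v(A')\le N<v(A')+v(A)$.
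\end{proof}

\begin{definition}
Let $w\ge0$. A graph $H$ is \emph{$w$-heavy} if $m_H(S)\ge w|S|+1$ for every nonempty $S\subseteq V(H)$. It is \emph{$w$-tight} if, in addition, $e(H)=w\,v(H)+1$.
\end{definition}

Being $w$-heavy is preserved by adding edges, by taking disjoint unions, and by adding a new vertex of degree at least $w+1$. If $F$ is $w$-heavy, then Lemma~\ref{lem:blocks} gives
\begin{equation}\label{eq:lower}
\wsat(n,F)\ge\sum_i(|B_i|-1)\ge\sum_i w|V_i|=wn\qquad\text{for } n\ge v(F),
\end{equation}
which is essentially a bound of Terekhov and Zhukovskii~\cite{TZ}.

The next lemma turns tight graphs into weak saturation limits. The device of taking a disjoint union of supergraphs is from~\cite[Section 2]{AH}. Our version lets us set the minimum degree afterwards, so that $H$ need not have minimum degree exactly $\delta$.

\begin{lemma}\label{lem:realize}
Let $H$ be $w$-tight, and let $\delta$ be an integer with $w+1\le\delta\le\delta_H$. Then some graph $F$ has $\delta_F=\delta$ and $w_F=w$.
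\end{lemma}

\begin{proof}
Put $k=v(H)$, and let $F$ be the disjoint union of the following \emph{pieces}:
\begin{enumerate}[(i)]
\item every graph on $V(H)$ that contains $H$, including $H$ itself;
\item two disjoint copies of $K_k$ joined by one edge;
\item $K_k$ with an extra vertex joined to $\delta$ of its vertices.
\end{enumerate}
Then $\delta_F=\delta$ and $F$ is $w$-heavy, so $w_F\ge w$ by \eqref{eq:lower}.

Let $f\in E(H)$ and $N=v(F)$. We claim that $(H-f)\sqcup K_N$ is weakly $F$-saturated. An edge that completes a copy of one piece also completes a copy of $F$, since the other pieces fit into the unused part of $K_N$. We can therefore add $f$ and then the other missing edges inside $V(H)$ using (i), and finally all edges between $V(H)$ and $K_N$ using (ii). Lemma~\ref{lem:copy} gives $w_F\le(e(H)-1)/k=w$.
\end{proof}

\section{The Sparse Regime}\label{sec:sparse}

We first check that the values in Theorem~\ref{thm:sparse} occur, using regular Hamiltonian graphs as in~\cite{AH}.

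\begin{proof}[Proof of Theorem~\ref{thm:sparse}, existence]
Let $k\ge\delta+1$ with $\delta k$ even, and put $w=\delta/2-1/k$. Let $H$ be the graph on $\Z/k\Z$ joining $x$ to $x\pm1,\dots,x\pm\floor{\delta/2}$, and also to $x+k/2$ if $\delta$ is odd. It is $\delta$-regular, so $e(H)=wk+1$. It is Hamiltonian, so at least two edges leave each nonempty proper vertex set $S$, and \eqref{eq:handshake} gives $m_H(S)\ge\delta|S|/2+1$. Hence $H$ is $w$-tight, and Lemma~\ref{lem:realize} applies.
\end{proof}

To exclude all other values, we look for a part of a minimum graph that can be copied, is no denser than the whole, and falls short of average degree $\delta$ by at most one edge. The rule for merging sets in the following proof corresponds to the contraction step in the mixed multigraph argument of~\cite{AH}.

\begin{lemma}\label{lem:piece}
Suppose that $\delta=\delta_F\ge2$, that $n\ge v(F)$, and that $\wsat(n,F)<\delta n/2$. Then some minimum weakly $F$-saturated graph on $n$ vertices has a union of components $A$ with $v(A)\ge\delta+1$ and
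\[ \frac{\delta}{2}\,v(A)-1\le e(A)\le\frac{\wsat(n,F)}{n}\,v(A). \]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:blocks}, and put $B=\bigcup_iB_i$. For a nonempty union of blocks $X$, let
\[ \mu(X)=|\{f\in R: f\subseteq X\}|+\sum_{V_i\subseteq X}(|B_i|-1), \]
and let $\lambda(X)$ be the number of edges of $\bigcup_{V_i\subseteq X}B_i$ that leave $X$. Call $X$ \emph{good} if
\begin{equation}\label{eq:good}
2\mu(X)\ge\delta|X|+\lambda(X)-2.
\end{equation}
By Lemma~\ref{lem:blocks}(a) and \eqref{eq:handshake}, we have $2|B_i|\ge\delta|V_i|+\lambda(V_i)$, so every block is good. We may therefore choose a partition of $V(K_n)$ into as few good sets as possible.

Suppose that two parts $X$ and $Y$ are joined by $r$ edges of $R$ and $b$ edges of $B$. Each of these $b$ edges is counted in exactly one of $\lambda(X)$ and $\lambda(Y)$, so
\[ \mu(X\cup Y)=\mu(X)+\mu(Y)+r,\qquad \lambda(X\cup Y)=\lambda(X)+\lambda(Y)-b. \]
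Adding \eqref{eq:good} for $X$ and $Y$ shows that $X\cup Y$ is good if $2r+b\ge2$, which would contradict our choice. Thus \emph{any two parts are joined by no edge of $R$ and by at most one edge of $B$}.

In particular, the values of $\mu$ on the parts sum to $\wsat(n,F)$. Some part $X$ therefore satisfies
\begin{equation}\label{eq:average}
\mu(X)\le\frac{\wsat(n,F)}{n}\,|X|<\frac{\delta}{2}\,|X|,
\end{equation}
and then \eqref{eq:good} forces $\lambda(X)\le1$.

It follows that each $B_i$ has at most one edge leaving $X$. If $V_i\subseteq X$, this holds because $\lambda(X)\le1$. If $V_i$ lies in another part $Y$, it holds because every such edge joins $X$ to $Y$. Let $b_i$ be this edge if it exists, and any edge of $B_i$ otherwise. In the minimum graph $G$ given by Lemma~\ref{lem:blocks}(b), no edge leaves $X$. So $A=G[X]$ is a union of components with exactly $\mu(X)$ edges, and the bounds on $e(A)$ follow from \eqref{eq:good} and \eqref{eq:average}.

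Finally, every vertex of $X$ lies in at least $\delta$ edges of $\bigcup_{V_i\subseteq X}B_i$, and at most one edge of this union leaves $X$. Hence $|X|\ge\delta\ge2$. Some vertex of $X$ thus avoids the leaving edge, if there is one, which gives $|X|\ge\delta+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}, necessity, and of Theorem~\ref{thm:tuza}]
Let $\delta=\delta_F$ and suppose that $w_F<\delta/2$. If $\delta=1$, then the construction in the introduction gives $\wsat(n,F)=O(1)$, so assume $\delta\ge2$.

For all large $n$ we have $\wsat(n,F)<\delta n/2-1$. Lemma~\ref{lem:piece} then provides a union of components $A$ which is not the whole graph, and for which $\delta v(A)-2e(A)$ is $2$ or $1$. Put $k_n=v(A)$ in the first case and $k_n=2v(A)$ in the second. In both cases $k_n\ge\delta+1$, the product $\delta k_n$ is even, and $e(A)/v(A)=\delta/2-1/k_n$. Lemmas~\ref{lem:copy} and~\ref{lem:piece} give
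\begin{equation}\label{eq:squeeze}
w_F\le\frac{\delta}{2}-\frac1{k_n}\le\frac{\wsat(n,F)}{n}.
\end{equation}
Thus $1/k_n$ tends to $\delta/2-w_F>0$. The integers $k_n$ are therefore eventually equal to some $k$, and $w_F=\delta/2-1/k$. This proves Theorem~\ref{thm:sparse}.

Applying Lemma~\ref{lem:copy} to one fixed $A$ of density $\delta/2-1/k$ gives $\wsat(n,F)\le w_Fn+O(1)$. By \eqref{eq:squeeze}, we also have $\wsat(n,F)\ge w_Fn$ for large $n$. This proves Theorem~\ref{thm:tuza}.
\end{proof}

\section{The Dense Regime}\label{sec:dense}

It remains to construct $w$-tight graphs for rational $w\ge3/2$. We do so by spreading chords evenly around a cycle. This idea appears in the strongly balanced graphs of Ruci\'nski and Vince~\cite{RV}, and the construction in~\cite{AH} also spaces its modifications evenly. The point here is that rounding costs each arc less than one unit of total degree, while the cycle alone supplies two edges leaving the arc.

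\begin{lemma}\label{lem:tight}
For every rational $w\ge3/2$, there is a $w$-tight graph $H$ with $\delta_H\ge\floor{2w}$.
\end{lemma}

\begin{proof}
Let $d=\floor{2w}\ge3$. Choose an even integer $k\ge4d$ such that $wk$ is an integer and
\[ \rho:=2w-d+2/k\le1. \]
On the vertex set $\Z/k\Z$, join each even $x$ to $x-1,x+1,x+3,\dots,x+2d-3$. This gives a $d$-regular graph containing the cycle $0,1,\dots,k-1$. As $2d-3<k/2$, no vertex $x$ is adjacent to $x+k/2$ so far.

Call an integer $x$ \emph{marked} if $\floor{\rho(x+1)}-\floor{\rho x}$ is $1$ rather than $0$. Since $\rho k/2=wk-dk/2+1$ is an integer, the marking has period $k/2$, and exactly $\rho k$ vertices are marked. Form $H$ by joining each marked vertex $x$ to the marked vertex $x+k/2$ (see Figure~\ref{fig:H}). Then $\delta_H\ge d$ and $e(H)=(d+\rho)k/2=wk+1$. Moreover, the degrees on any arc $\{x,\dots,x+p-1\}$ of the cycle sum to
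\begin{equation}\label{eq:arc}
dp+\floor{\rho(x+p)}-\floor{\rho x}>(d+\rho)p-1>2wp-1.
\end{equation}

Let $S$ be a nonempty proper vertex set, made up of $j$ maximal arcs. By \eqref{eq:handshake} and \eqref{eq:arc},
\[ 2m_H(S)\ge2w|S|-j+\partial_H(S), \]
so it suffices to show that $\partial_H(S)\ge j+2$. The cycle has $2j$ edges leaving $S$, which is enough when $j\ge2$.

When $j=1$ we need a third edge. Passing to the complementary arc does not change $\partial_H(S)$, so assume $|S|\le k/2$. If $|S|=1$, then $\partial_H(S)\ge d\ge3$. Otherwise one of the last two vertices of $S$ is even, say $x$, and $\{x,x+3\}$ is the required edge.
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}
\foreach \i in {0,...,11} {
  \coordinate (v\i) at ({90-30*\i}:1.9);
  \node at ({90-30*\i}:2.25) {\small $\i$};
}
\foreach \i/\j in {0/1,1/2,2/3,3/4,4/5,5/6,6/7,7/8,8/9,9/10,10/11,11/0}
  \draw[thick] (v\i)--(v\j);
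\foreach \i/\j in {0/3,2/5,4/7,6/9,8/11,10/1}
  \draw (v\i)--(v\j);
\foreach \i/\j in {1/7,2/8,4/10,5/11}
  \draw[red,dashed,thick] (v\i)--(v\j);
\foreach \i in {0,...,11} \fill (v\i) circle (2pt);
\end{tikzpicture}
\caption{The graph $H$ for $w=7/4$, with $d=3$, $k=12$ and $\rho=2/3$. The dashed edges join marked vertices.}
\label{fig:H}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
If $\delta=2$, the only value is $1$. It is attained by $K_3$, since a graph is weakly $K_3$-saturated exactly when it is connected. If $\delta\ge3$ and $w\in[\delta/2,\delta-1]$ is rational, then $w\ge3/2$, and the graph $H$ of Lemma~\ref{lem:tight} satisfies $w+1\le\delta\le\floor{2w}\le\delta_H$. Now apply Lemma~\ref{lem:realize}.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Ascoli and He~\cite{AH} conjecture that $w_F$ is always rational, in which case Theorem~\ref{thm:main} would list every weak saturation limit. To our knowledge, this conjecture and Tuza's are both open when $w_F\ge\delta_F/2$. The partition in Lemma~\ref{lem:piece} exists for every $F$. The hypothesis $\wsat(n,F)<\delta n/2$ enters only in showing that $\lambda(X)\le1$. Without it, the least dense part may be attached to the rest of the graph by many edges, and the argument neither detaches it nor bounds its size.

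\end{document}
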